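\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}

\title{Classification of linearly compact simple and of unital simple
Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vc{\mathbf{c}}
\def\vy{\mathbf{y}}
\def\vz{\mathbf{z}}
\def\Ann{\mathop{\rm Ann}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

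\begin{document}
\maketitle

\begin{abstract}
We classify the infinite-dimensional linearly compact simple Jordan
superalgebras over an algebraically closed field of any characteristic
different from 2. Over an arbitrary field of characteristic different from 2,
we classify the simple unital Jordan superalgebras that have PI even part and
are infinite-dimensional over the center. As a corollary, using a recent
theorem of Shestakov and Zelmanov, we obtain the Cantarini--Kac conjecture
for all unital superalgebras in characteristic zero.
\end{abstract}

\section*{Introduction}
By Zelmanov's theorem \cite{Z1}, a simple Jordan algebra of any dimension comes
from an associative algebra with involution, or from a bilinear form, or is an
Albert algebra. No such theorem has been available for superalgebras. The simple
finite-dimensional Jordan superalgebras were found by Kac \cite{K} and Kantor
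\cite{Ka} in characteristic zero, and by Racine, Mart\'\i nez and Zelmanov
\cite{RZ}, \cite{MZ}, \cite{Z2} in characteristic $p>2$.

In infinite dimension, Kac, Mart\'\i nez and Zelmanov \cite{KMZ} treated graded
superalgebras of growth one, and Cantarini and Kac \cite{CK} treated linearly
compact ones. Over an algebraically closed field of characteristic zero, the
infinite-dimensional list of \cite{CK} consists of
\begin{itemize}
\item[A.] the Kantor--King--McCrimmon (KKM) doubles $JP(m,n)$, $m\geq 1$;
\item[B.] the Cheng--Kac superalgebra $JCK$;
\item[C.] a non-unital superalgebra $JS$.
\end{itemize}
Their proof rests on Kac's classification of simple linearly compact Lie
superalgebras, which has no known counterpart in characteristic $p$.

An appendix of \cite{CK} collects the known simple Jordan superalgebras, with no
topology, and asks whether there are others. The examples of Zhelyabin and
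Shestakov \cite{ZS}, \cite{Zh} show that twisted forms have to be added. The
assertion that nothing else is missing in characteristic zero is known as the
Cantarini--Kac conjecture \cite[Conjecture 1.1]{SZ2}. Shestakov and Zelmanov
settled the case where the even part is finite-dimensional or is an algebra of a
bilinear form \cite{SZ1}. They then proved that a unital counterexample must lie
in a certain proper variety $Var$ \cite{SZ2}. The case of $Var$, where the even
part may have a large radical, was left open.

The present paper has two main results. The first (Theorem \ref{main1}) extends
the classification of \cite{CK} to all characteristics different from 2. The
types A, B, C persist, with divided power series in place of power series, and
no classification of Lie superalgebras is used. The second (Theorem \ref{main2})
needs no topology and holds over any field of characteristic different from 2.
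It says that a simple unital Jordan superalgebra with PI even part is
finite-dimensional over its center, or is the superalgebra of a bilinear form,
a twisted KKM double, or a twisted Cheng--Kac superalgebra. This covers $Var$,
and so completes the proof of the conjecture in the unital case
(Corollary \ref{conj}). We twist by invertible modules and quaternion algebras,
which is more general than the twisting by $\Z/2\Z$-gradings in \cite{SZ2}.
The non-unital case of the conjecture remains open (see the Appendix).

Both theorems come from one dichotomy. Take an irreducible quotient of the odd
part, as a module over the even part. Either this module is faithful, or it is
one-dimensional (Section \ref{quot}). In the second case there is a subalgebra
of codimension $(0|1)$, and all simple Jordan superalgebras with such a
subalgebra can be found by direct computation (Sections \ref{points} and
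\ref{rest}).

Several ingredients are borrowed. The study of ideals of the even part under
the derivations $D(y,z)$, with $y,z$ odd, is central to \cite{KMZ} and
\cite{MZ}. Our filtration is of Weisfeiler's type, and the Taylor expansions are
instances of the Guillemin--Sternberg--Blattner realization \cite{B}. Passing to
simple quotients of finitely generated subalgebras, and grading by products of
the operators $U_a$, follow \cite{SZ1}. Theorem \ref{main2} uses Theorem 2 of
the preprint \cite{SZ1}, and Corollary \ref{conj} uses in addition the Main
Theorem of the preprint \cite{SZ2}. Theorem \ref{main1} uses neither.

Unless another field is named, we work over an algebraically closed field $\F$
of characteristic different from 2, and $\iota=\sqrt{-1}\in\F$.

\section{Preliminaries on Jordan superalgebras and modules}
We write a Jordan superalgebra as $J=A\oplus M$, with even part $A$ and odd part
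$M$. Ideals and subalgebras are graded. Let $L_u$ be the left multiplication by
$u$. The supercommutator $D(u,w)=[L_u,L_w]$ is a derivation, and $\g=\g(J)$
denotes the span of these derivations.

Let $\Lambda$ be the Grassmann algebra on countably many generators. Then
$J_\Lambda=\Lambda_{\bar0}\otimes A+\Lambda_{\bar1}\otimes M$ is a Jordan
algebra. {\em Formulas with elements of unspecified parity are read in
$J_\Lambda$.} The letters $\theta,\theta_1,\theta_2$ denote generators of
$\Lambda$ that do not otherwise occur. We use the identities (see \cite{J})
\begin{gather}
D(uw,v)+D(wv,u)+D(vu,w)=0,\label{J1}\\
L_uL_wL_v+L_vL_wL_u+L_{(uv)w}=L_{uw}L_v+L_{wv}L_u+L_{vu}L_w.\label{J2}
\end{gather}

Suppose that $J$ is unital, $u\in A$ and $u^2=1$. Then $U_u=2L_u^2-1$ is an
automorphism. Put $e_1=\frac12(1+u)$ and $e_2=\frac12(1-u)$. The Peirce
decomposition $J=R_1\oplus X\oplus R_2$ is the decomposition into the
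eigenspaces of $L_u$ for $1,0,-1$. The derivations $D(X,X)$ kill $u$. The map
$\sigma(r)=2L_r|_X$ is a unital homomorphism $R_i\to End(X)_+$, and
\begin{equation}
r(yy')=e_i\big((ry)y'+y(ry')\big)\qquad(r\in R_i,\ y,y'\in X).\label{peirce}
\end{equation}

By a module over a unital Jordan algebra $A$ we mean a unital Jordan bimodule
$W$. Put $W^\perp=\{a\in A\mid aW=0\}$. Since $[[L_a,L_b],L_c]=L_{D(a,b)c}$,
\begin{equation}
D(W^\perp,A)A\subset W^\perp.\label{perp}
\end{equation}
Hence $\Ann W=\{a\in W^\perp\mid aA\subset W^\perp\}$ is the largest ideal of
$A$ contained in $W^\perp$. We call $W$ {\em faithful} if $\Ann W=0$.

We call $A$ {\em split} if it is a finite direct sum of simple algebras, each of
which is finite-dimensional or is the algebra of a non-degenerate symmetric
bilinear form over $\F$. A finite-dimensional algebra with a faithful
irreducible module is semisimple \cite{J}, hence split.

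\begin{lemma}\label{split}
Let $W$ be a faithful irreducible module over a split algebra $A$. Then $A$ has
at most two simple summands, and their units act on $W$ as non-zero scalars. If
$\dim W>1$, then any derivation of $A$ with image in $W^\perp$ is zero.
\end{lemma}
\pf The Peirce components of $W$ relative to the units of the summands are
submodules, so $W$ is one of them. This proves the first claim. If there are two
summands, each acts through a unital homomorphism to $End(W)_+$. So each meets
$W^\perp$ trivially, and each is stable under derivations.

Let $A$ be simple and $\dim W>1$. We show that $W^\perp=0$. Choose a frame
$e_1,\dots,e_n$; here $n\geq2$. The product on the Peirce component $A_{ij}$ is
$ab=\beta(a,b)(e_i+e_j)$, with $\beta$ non-degenerate. We have
$$\begin{array}{ll}
D(e_i,a)e_i=-\frac14\sum_{j\neq i}a_{ij} & \mbox{for any } a,\\[2pt]
D(a,b)e_i=\frac14(\alpha_j-\alpha_i)b & \mbox{for } a=\sum\alpha_le_l,\ b\in A_{ij},\\[2pt]
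D(e_i,a)b=\frac12\beta(a,b)(e_i-e_j) & \mbox{for } a,b\in A_{ij}.
\end{array}$$
Suppose that $W^\perp\neq0$, and note that $1\notin W^\perp$. By (\ref{perp})
and the first two formulas, $W^\perp$ meets some $A_{ij}$. By the third, it
contains $e_i-e_j$. By the last two, it then contains $A_{il}$ and $e_i-e_l$ for
all $l\neq i$. So all the $e_l$ act equally on $W$, which forces $n=2$. Now
$W^\perp$ has codimension 1 and $\dim W=1$, a contradiction. \qed

\section{Examples of Jordan superalgebras}
\begin{example}\em
The {\em superalgebra of a form} is $\F1\oplus U$ with $uw=(u,w)1$, where
$(\cdot,\cdot)$ is a supersymmetric bilinear form on $U$, possibly degenerate.
For $t\in\F$, the superalgebra $D_t$ is spanned by orthogonal idempotents
$e_1,e_2$ and odd elements $y,z$, with $e_iy=\frac12y$, $e_iz=\frac12z$,
$yz=e_1+te_2$.
\end{example}

\begin{example}\em
A unital Jordan superalgebra is a {\em twisted KKM double} if it has the form
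$\Gamma\oplus\cL$, where
\begin{itemize}
\item[-] $\Gamma$ is an associative subalgebra containing $1$;
\item[-] the product makes $\cL$ an invertible $\Gamma$-module, locally
generated by one odd element;
\item[-] $\cL\cL\subset\Gamma$.
\end{itemize}
If $\cL=\eta\Gamma$ is free, this is the usual KKM double \cite{Ka}, \cite{KM}
of $\Gamma$ with the {\em Jordan bracket} defined by
$(\eta a)(\eta b)=(-1)^{p(a)}\{a,b\}$. For a twisted example, let $\Gamma$ be
the ring of functions on a smooth affine curve, let $\cL$ be a square root of
$Der\,\Gamma$, and let $\cL\times\cL\to\Gamma$ be the Wronskian.
\end{example}

\begin{example}\label{Cn}\em
Let $Z$ be a unital commutative associative algebra with a derivation
$f\mapsto f'$, and let $n=1$ or $3$. Endow $Z^n$ with the usual dot product and
cross product, the latter being zero if $n=1$. The superalgebra $C_n(Z)$ has
even elements $a=(a_0,\va)$ and odd elements $y=\langle y_0,\vy\rangle$, both
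running over $Z\oplus Z^n$, with products
\begin{equation}\label{table}
\begin{array}{l}
ab=(a_0b_0+\va\cdot\vb,\ a_0\vb+b_0\va),\\[2pt]
ay=\langle a_0y_0,\ a_0\vy+y_0\va'+\iota\,\va\times\vy\rangle,\\[2pt]
yz=(y_0'z_0-y_0z_0',\ z_0\vy-y_0\vz).
\end{array}
\end{equation}
We identify $f\in Z$ with $(f,0)$. Then $C_3(Z)$ is the Cheng--Kac superalgebra
$JCK(Z)$ (cf.\ \cite{MZ}, \cite{CK}). The superalgebra $C_1(Z)$ is a KKM double
of $Z\otimes\Lambda(1)$, whose associative part is given by $\va=0$, $y_0=0$.
The elements $(f,f)$ and $\langle g,g'\rangle$ form a non-unital subalgebra
$JS(Z)$ of $C_1(Z)$.

A {\em twisted Cheng--Kac superalgebra} over a subfield $k\subset\F$ is a
$k$-subalgebra $S$ of some $JCK(\tilde Z)$ such that $S$ is projective of rank
$(4|4)$ over $Z=S\cap\tilde Z$, and $\tilde Z\otimes_ZS\to JCK(\tilde Z)$ is
bijective.
\end{example}

\begin{example}\em
Let $\cO$ be the local algebra of formal series $\sum_{i\geq0}c_it^{(i)}$, with
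$$t^{(i)}t^{(j)}={\textstyle\binom{i+j}{i}}t^{(i+j)},\qquad (t^{(i)})'=t^{(i-1)}.$$
Put $\cO(m,n)=\cO^{\hat\otimes m}\otimes\Lambda(n)$. In characteristic zero
$\cO=\F[[t]]$, and $JCK(\cO)$, $JS(\cO)$ are the superalgebras $JCK$, $JS$ of
\cite{CK}. In characteristic $p$, each $\cO^{\hat\otimes m}$ with $m\geq 1$ is
isomorphic to the completed algebra of polynomials in countably many variables
with zero $p$-th powers.

A non-zero subspace of $\cO$ that is stable under the derivative contains an
invertible element. If it is closed, it is finite-dimensional or equal to $\cO$,
because its annihilator in the continuous dual $\F[d/dt]$ is an ideal.
\end{example}

A Jordan algebra is called {\em PI} if it satisfies a multilinear identity that
fails in some special Jordan algebra. In Sections \ref{pf1} and \ref{pf2} we
prove the following theorems.

\begin{theorem}\label{main1}
Let $\F$ be algebraically closed of characteristic different from $2$. An
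infinite-dimensional linearly compact Jordan superalgebra over $\F$ without
non-trivial closed ideals is isomorphic to one of the following:
\begin{enumerate}
\item the KKM double of $\cO(m,n)$, $m\geq1$, with a continuous Jordan bracket;
\item $JCK(\cO)$;
\item $JS(\cO)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $S$ be a simple unital Jordan superalgebra over any field of characteristic
different from $2$. Suppose that $S_{\bar1}\neq0$ and that $S_{\bar0}$ is PI.
Then, over its center, $S$ is one of the following:
\begin{enumerate}
\item a finite-dimensional superalgebra;
\item the superalgebra of a non-degenerate form;
\item a twisted KKM double;
\item a twisted Cheng--Kac superalgebra.
\end{enumerate}
\end{theorem}

\begin{remark}\em
The superalgebras $JCK(\cO)$ and $JS(\cO)$ are simple. Indeed, multiplying twice
by $\langle1,0\rangle$ differentiates all coordinates, so a non-zero ideal has
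an element with an invertible coordinate, and one concludes by (\ref{table}). A
KKM double with non-zero bracket is simple exactly when $\Gamma$ has no
non-trivial ideal $I$ with $\{I,\Gamma\}\subset I$ \cite{KM}. In characteristic
zero, the simple doubles in Theorem \ref{main1} are the $JP(m,n)$ \cite{CK}. In
characteristic $p$ we do not give normal forms for the brackets.
\end{remark}

\section{Irreducible quotients of the odd part}\label{quot}
\begin{proposition}\label{dich}
Let $J=A\oplus M$ be unital, and let $P\subset M$ be an $A$-submodule such that
$W=M/P$ is irreducible. Put $N=\Ann W$. Suppose that $\bar A=A/N$ is split, and
that $A+P$ contains no non-zero ideal of $J$. Then $\dim W=1$ or $N=0$.
\end{proposition}
\pf Assume that $\dim W>1$. Bars denote classes in $\bar A$ and in $W$. For
$a\in N$ and $y,z\in M$, put $f_a(y,z)=\overline{z(ay)}\in\bar A$. Then
\begin{equation}
f_a(y,z)+f_a(z,y)=\overline{D(y,z)a}.\label{sym}
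\end{equation}
The odd derivation $\delta=D(a,z)$ maps $A$ into $P$, and
$\overline{\delta(y)}=-f_a(y,z)$. So the relation
$\delta(yw)=\delta(y)w-y\delta(w)$ gives
\begin{equation}
f_a(y,z)\bar w=f_a(w,z)\bar y\qquad(w\in M).\label{prol}
\end{equation}
We will use the fact that a trilinear map which is skew in one pair of arguments
and symmetric in another pair is zero.

{\em Step 1: $N$ is stable under $D(M,M)$.} Suppose that
$b=\overline{D_0a_0}\neq0$ for some $a_0\in N$ and $D_0\in D(M,M)$. There is an
operator $\bar T$ in the multiplication algebra of $\bar A$ with $\bar Tb\neq0$
and with image $\F e$, where $e$ is the unit of a summand. For a
finite-dimensional summand this is Burnside's theorem. For the algebra of a
form, first map $b$ to a unit vector $v$, then apply $L_wD(w,v)$, where $w$ is a
unit vector orthogonal to $v$.

Lift $\bar T$ to a multiplication operator $T$ of $A$, and put $a=Ta_0\in N$.
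For every even derivation $D$ we have $\overline{Da}=\bar T(\overline{Da_0})$,
so $Da$ acts on $W$ as a scalar. For $D=D(y,z)$ call this scalar $Q(y,z)$. Then
$Q$ is a non-zero symmetric form on $M$. Relations (\ref{sym}) and (\ref{prol})
have the unique solution
\begin{equation}
2f_a(y,z)\bar w=Q(y,z)\bar w+Q(z,w)\bar y-Q(y,w)\bar z.\label{sol}
\end{equation}
Taking $w\in P$, and $\bar y,\bar z$ independent, we see that $Q$ descends to
$W$. For $c\in A$, (\ref{J1}) gives $D(cy,z)-D(y,cz)=D(c,yz)$, and this
derivation preserves $N$. So $A$ acts on $W$ by self-adjoint operators, and $Q$
is non-degenerate on $W$. By (\ref{sol}), the skew-adjoint operator
$\bar w\mapsto Q(z,w)\bar y-Q(y,w)\bar z$ is self-adjoint, hence zero. This is
impossible for independent $\bar y,\bar z$.

{\em Step 2: $M(NM)\subset N$.} By Step 1 and (\ref{sym}), $f_a$ is skew. So by
(\ref{prol}) all its values lie in $W^\perp$. Applying
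$D(ab,z)=D(a,bz)+D(b,az)$ to $y$, we get
$$\bar b\,f_a(z,y)=f_{ab}(y,z)-f_a(y,bz)+f_a(z,by)\qquad(b\in A).$$
Thus the values of all the $f_a$ span an ideal of $\bar A$ contained in
$W^\perp$. This ideal is zero.

{\em Step 3.} Let $P'=\{p\in P\mid pM\subset N\}$. It contains $NM$ by Step 2.
For $p\in P'$ and $y\in M$, the derivation $D=D(p,y)$ maps $M$ into $P$. Hence
$(Db)z=D(bz)-bDz\in P$ for all $b\in A$, $z\in M$. By Step 1 and Lemma
\ref{split}, $D$ induces zero on $\bar A$. Since $Db=p(yb)+y(pb)$, we get
$y(pb)\in N$. So $P'$ is a submodule, and $N+P'$ is an ideal of $J$ contained in
$A+P$. Therefore $N=0$. \qed

\section{Subalgebras of codimension $(0|1)$ and KKM doubles}\label{points}
\begin{definition}
A point of a unital Jordan superalgebra $J=A\oplus M$ is a non-zero linear
function $\eps$ on $M$ whose kernel $P$ is an $A$-submodule. The point is
effective if the subalgebra $A+P$ contains no non-zero ideal of $J$.
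\end{definition}
Fix $x\in M$ with $\eps(x)=1$, and define $\tau:A\to\F$ by
$\eps(ay)=\tau(a)\eps(y)$. Extend $\tau$ and $\eps$ by zero to $J$, and then to
maps $\tau:J_\Lambda\to\Lambda_{\bar0}$ and $\eps:J_\Lambda\to\Lambda_{\bar1}$.
Then
\begin{equation}
\eps(uw)=\tau(u)\eps(w)+\tau(w)\eps(u).\label{point}
\end{equation}
Put $B(u,w)=\tau(uw)-\tau(u)\tau(w)$.

\begin{lemma}\label{basic}
$(a)$ $\eps(D(u,w)v)=\eps(u)B(w,v)-\eps(w)B(u,v)$.

$(b)$ Let $\psi:J_\Lambda\to\Lambda$ be the extension of a linear map
$J\to\Lambda$ involving finitely many generators. If
$\eps(v)\psi(z)=\eps(z)\psi(v)$ for all $v,z$, then $\psi=0$.

$(c)$ $B(z,uw)-\tau(u)B(z,w)-\tau(w)B(z,u)\in\eps(u)\Lambda+\eps(w)\Lambda$.
In particular,
\begin{equation}
B(z,uw)=\tau(u)B(z,w)+\tau(w)B(z,u)\qquad(u,w\in\ker\eps).\label{leib}
\end{equation}
\end{lemma}
\pf Claim $(a)$ follows from (\ref{point}). In $(b)$, write
$\psi(\theta x)=\theta c$. Taking $v=\theta_1x$ and $z=\theta_2x$ gives
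$2\theta_1\theta_2c=0$, so $c=0$. Then $v=\theta x$ gives $\theta\psi(z)=0$.
In $(c)$, denote the left-hand side by $C(u,w)$. Apply (\ref{J1}) to $z$ and use
$(a)$. This gives
$$\eps(v)C(u,w)+\eps(u)C(w,v)+\eps(w)C(v,u)=0.$$
Now take $v=\theta x$. \qed

\begin{remark}\label{form}\em
Let $J'$ be a subalgebra with $1\in J'\subset\ker\eps$. By (\ref{leib}), the set
$\{u\in J'\mid\tau(u)=0,\ B(u,J')=0\}$ is an ideal of $J'$, and the quotient is
the superalgebra of a form. For $J'=A$ we denote this ideal by $N$, and write
$A/N=\F1\oplus V$. The form $B$ induces a non-degenerate dot product on $V$. Let
$\pi:A\to V$ be the projection.
\end{remark}

Until the end of Section \ref{rest}, the point is assumed to be effective. Put
$J_{(i)}=J$ for $i<0$. For $i\geq0$, let $J_{(i)}$ consist of all $z$ such that
$\eps(D_1\cdots D_lz)=0$ for $l\leq i$ and $\tau(D_1\cdots D_lz)=0$ for $l<i$,
whatever $D_1,\dots,D_l\in\g$. Then $\g J_{(i)}\subset J_{(i-1)}$ and
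$J_{(0)}=\ker\eps$. By Lemma \ref{basic}$(a),(b)$,
\begin{equation}
\eps(\g z)=0\iff B(z,J)=0.\label{rad}
\end{equation}
Hence $J_{(1)}=\{z\mid\tau(z)=\eps(z)=0,\ B(z,J)=0\}$.

\begin{lemma}\label{sep}
We have $J_{(i)}J_{(j)}\subset J_{(i+j)}$ and $\bigcap J_{(i)}=0$. In
particular, a $\g$-stable subspace on which $\tau$ and $\eps$ vanish is zero.
\end{lemma}
\pf By the Leibniz rule, it suffices to check that $\eps(J_{(i)}J_{(j)})=0$ for
$i+j\geq0$, and that $\tau(J_{(i)}J_{(j)})=0$ for $i+j\geq1$. Both follow from
(\ref{point}) and the description of $J_{(1)}$. So $\bigcap J_{(i)}$ is an ideal
contained in $\ker\eps$, and it vanishes. \qed

Let $K$ be the largest $\g$-stable subspace of $\ker\eps$. It contains $1$.

\begin{lemma}\label{K}
$K$ is an associative subalgebra, and the product makes $J$ an associative
$K$-module. Moreover, $D(K,J)J\subset K$ and $D(K,J)K=0$.
\end{lemma}
\pf By (\ref{rad}), $B(K,J)=0$. So $\tau(cw)=\tau(c)\tau(w)$ and
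$\eps(cw)=\tau(c)\eps(w)$ for $c\in K$. The spaces $KK$ and $D(K,J)J$ are
$\g$-stable and killed by $\eps$, so they lie in $K$. The span of the elements
$(cc')w-c(c'w)$, with $c,c'\in K$, is $\g$-stable and killed by $\tau$ and
$\eps$. It is zero by Lemma \ref{sep}, and the remaining claims follow. \qed

To handle non-closed fields, we also fix a subfield $k\subset\F$ and a
$k$-subalgebra $S$ with $J=\F\otimes_kS$. The case $S=J$ is allowed. Rescaling
$\eps$, we may assume that $x\in S$. Put $\Gamma=K\cap S$.

\begin{proposition}\label{double}
Suppose that $\Gamma\not\subset\F1$. Then $I=D(\Gamma,S)S$ is a non-zero
$\g(S)$-stable ideal of $\Gamma$. If $S$ is simple, or if $I=\Gamma$, then $S$ is
a twisted KKM double with associative part $\Gamma$.
\end{proposition}
\pf Put $\Delta=D(\Gamma,S)$. By Lemma \ref{K}, the elements of $\Delta$ are
$\Gamma$-linear, so $I$ is an ideal of $\Gamma$. If $\Delta=0$, then for
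homogeneous $c\in\Gamma$ the space $(c-\tau(c))J$ is an ideal contained in
$\ker\eps$, whence $c\in\F1$. So $I\neq0$.

The $\Gamma$-module $\cL=S/\Gamma$ is faithful. Indeed, its annihilator is
$\g(S)$-stable and is killed by $\eps$. It is also killed by $\tau$, because
$\tau(c)=\eps(cx)$. For homogeneous $\delta\in\Delta$ and $y,z\in S$ we have
$\delta(yz)\in\Gamma$, and therefore
\begin{equation}
\delta(y)z\equiv\pm\delta(z)y\pmod\Gamma.\label{rank1}
\end{equation}

Let $S$ be simple. The space $IS$ is an ideal, since $w(cv)=c(wv)+D(w,c)v$ for
$c\in I$. So $1=\sum_j\delta_j(y_j)w_j$ for some $\delta_j\in\Delta$. Then for
every $z\in S$,
$$z\equiv\sum_j\delta_j(y_j)(w_jz)\equiv\sum_j\pm\delta_j(w_jz)y_j\pmod\Gamma.$$
Thus $\cL$ is finitely generated and $I\cL=\cL$. By Nakayama's lemma and
faithfulness, $I=\Gamma$.

In either case we can now write $1=\sum_j\delta_j(y_j)$, with $\delta_j$ and
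$y_j$ of equal parity. Invert the even element $\delta_j(y_j)$. Then $y_j$
generates $\cL$ by (\ref{rank1}). It does so freely, since
$\delta_j:\cL\to\Gamma$ maps it to a unit. If $y_j$ is even, (\ref{rank1}) reads
$2\delta_j(y_j)y_j\equiv0$, and the localized ring is zero. So $\cL$ is
invertible and locally generated by an odd element.

Choose a splitting $S=\Gamma\oplus\cL$ of $\Gamma$-modules. The induced product
$\cL\times\cL\to S/\Gamma$ is $\Gamma$-bilinear by Lemma \ref{K}. It vanishes,
because an odd element has square zero. \qed

Let $s(u,w)$ be the Jordan polynomial that equals $[u,w]^2$ in special algebras.
Explicitly, $s=2u(U_wu)-U_uw^2-U_wu^2$, where $U_u=2L_u^2-L_{u^2}$. Let
$h(u_1,u_2;w_1,w_2,w_3)$ be the full linearization of the derivation
$D(s(u,w),w)$. The relation $h=0$ is a version of Hall's identity.

\begin{lemma}\label{hall}
The values of $h$ map $J$ into $K$. If $\Gamma\subset\F1$ and $V\neq0$, then
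$h=0$ on $J$.
\end{lemma}
\pf We first show that $\eps(s)\eps(w)=0$. By Shirshov's theorem, $s$ does not
change when scalars are added to $u$ or $w$. So we may assume that
$\tau(u)=\tau(w)=0$. Let $v_1,\dots,v_4\in\{u,w\}$. Then
$\eps((v_1v_2)(v_3v_4))=0$, and by Lemma \ref{basic}$(c)$,
$$\eps(((v_1v_2)v_3)v_4)=B(v_3,v_1v_2)\eps(v_4)\in\eps(u)\eps(w)\Lambda,$$
because $\eps(u)^2=\eps(w)^2=0$. Hence $\eps(s)\eps(w)=0$.

Apply this identity to the images of $u,w$ under the automorphism
$1+\theta_1\theta_2D$, where $D=D(v,z)$. We get
$\eps(Ds)\eps(w)+\eps(s)\eps(Dw)=0$. By Lemma \ref{basic}$(a)$, this says that
$\eps(v)\psi(z)=\eps(z)\psi(v)$ for $\psi(z)=\eps(D(s,w)z)$. So $\psi=0$ by
Lemma \ref{basic}$(b)$. Thus the values of $h(\cdots)z$ span a $\g$-stable
subspace of $\ker\eps$, which proves the first claim.

Let $\Gamma\subset\F1$. A value $\delta$ of $h$ on homogeneous elements of $S$
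maps $S$ into $\Gamma$, hence maps $J$ into $\F1$. Suppose that $\delta(u)=1$.
Since $V\neq0$, we have $\dim J>2$, so $\delta(w)=0$ for some $w\notin\F1$. Then
$\delta(uw)=w\notin\F1$, a contradiction. So $\delta=0$, and $h=0$ by
multilinearity. \qed

\section{Classification of the remaining effective points}\label{rest}
Throughout this section we assume that $\Gamma\subset\F1$. Let $d$ be the
derivation $z\mapsto(zx)x$; it equals $-\frac12D(x,x)$.

\begin{proposition}\label{small}
One of the following holds:
\begin{itemize}
\item[$(a)$] $J$ is the superalgebra of a form, or $J\simeq D_t$;
\item[$(b)$] $J$ is a subalgebra of $\F1+JS(\cO)$;
\item[$(c)$] $J$ is a subalgebra of $JCK(\cO)$, and $\cO J=JCK(\cO)$.
\end{itemize}
In cases $(b)$ and $(c)$, $x=\langle1,0\rangle$, and $d$ is the derivative.
\end{proposition}

Suppose first that $V=0$. Then $B(A,J)=0$, so the $\g$-stable space
$A+\g_{\bar1}A$ lies in $\ker\eps$ by (\ref{rad}). Hence $A\subset K$ and
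$S_{\bar0}\subset\Gamma$. So $A=\F1$, and $(a)$ holds. From now on $V\neq0$, so
that $h=0$. We need three lemmas.

\begin{lemma}\label{two}
If $J$ has a Peirce decomposition with $R_i=\F e_i$ for $i=1,2$, then $(a)$
holds.
\end{lemma}
\pf For $y,y'\in X$ write $yy'\equiv\omega(y,y')u\pmod{\F1}$. The identity
$D(y^2,y)u=0$ gives $\omega(y,y)y=0$. If $\omega=0$, then $J$ is the
superalgebra of a form on $\F u+X$. Otherwise, the identity and its
linearization show that $X$ is odd and two-dimensional, so $J\simeq D_t$. \qed

\begin{lemma}\label{dimV}
Either $(a)$ holds, or $B(P,P)=0$ and $\dim V$ is $1$ or $3$.
\end{lemma}
\pf By Lemma \ref{sep}, the product, $\tau$, $\eps$ and $B$ extend to
$\hat J=\varprojlim J/J_{(i)}$. The point remains effective, the identity $h=0$
persists, and $J/J_{(1)}$ is unchanged. If $(a)$ holds for $\hat J$, it holds
for the dense unital subalgebra $J$. So we may assume that $J=\hat J$. Then any
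unit vector of $V$ lifts to an element $u\in A$ with $\tau(u)=0$ and $u^2=1$.
Indeed, given a lift $a$ with $\tau(a)=0$, take $u=a(a^2)^{-1/2}$, defined by the
binomial series.

Consider the Peirce decomposition for $u$. By (\ref{point}), $\eps$ vanishes on
$R_1+R_2$, so in this proof we may take $x\in X$. By (\ref{leib}), $\tau(X)=0$,
and $\m_i=R_i\cap\ker\tau$ lies in $J_{(1)}$. Hence $B(X,R_1+R_2)=0$. Put
$\m=\m_1+\m_2$ and $X_0=X\cap\ker\eps$. Let $\bar X$ be the quotient of $X_0$ by
the radical of $B|_{X_0}$. By (\ref{leib}),
\begin{equation}
yy'\equiv B(y,y')1\pmod\m\qquad(y,y'\in X_0).\label{yy}
\end{equation}
The quotient of $\ker\eps$ by the radical of $B|_{\ker\eps}$ is
$\F u\oplus\bar X$. So the second alternative of the lemma holds if $\bar X$ is
zero or has dimension $(2|0)$. We assume that this is not the case, and prove
$(a)$.

{\em Step 1: $D(R_i,R_i)X=0$.} Let $a,b\in R_i$ and $y\in X$. The element
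$h(a,e_i;b,e_i,y)e_i$ is linear in $y$. So it can be computed with the matrices
$$a\mapsto\begin{pmatrix}\sigma(a)&0\\0&0\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}0&y\\0&0\end{pmatrix}.$$
Writing $a$ for $\sigma(a)$, the upper right entry of $[[a,b+y]^2,b+y]$ is
$([a,b]^2-b[a,b]a)y$. Its linearization at $(a,e_i;b,e_i,y)$ is $-[a,b]y$. Since
$h=0$, this vanishes.

{\em Step 2: $B(\m_iX,\m_iX)=0$.} As $\m_iX_0\subset J_{(1)}$, it suffices to
treat $\m_ix$. Let $r,r'\in\m_i$, and put $x_j=\theta_jx$. The derivation
$D(u,x_1)$ kills $x_2$, and acts on $R_i$ as $\mp L_{x_1}$. Apply it to the
relation $r(r'x_2)=r'(rx_2)$ of Step 1, and then apply $\tau$. We get
$$B(rx_1,r'x_2)=B(rx_2,r'x_1).$$
The two sides differ by a sign, so both vanish.

{\em Step 3: $B(\m X,X_0)=0$.} Let $H$ be the image of $\m_iX\subset X_0$ in
$\bar X$. It is totally isotropic by Step 2. For $y,y'\in X_0$, the derivation
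$D(y,y')$ preserves $R_i$ and $J_{(1)}$, hence preserves $H$. By (\ref{yy}), it
acts on $\bar X$ as $z\mapsto B(y',z)y-B(y,z)y'$.

Suppose that $0\neq z\in H$ is homogeneous, and choose a homogeneous $y'$ with
$B(y',z)=1$. Then the formula gives $z^\perp\subset H$. A non-degenerate space
with a totally isotropic hyperplane has dimension 2, so $\bar X=\F z+\F y'$ and
$H=\F z$. If $z$ is odd, then $D(y',y')z=2y'\notin H$. So $\bar X$ has dimension
$(2|0)$, contrary to our assumption. Thus $H=0$.

{\em Step 4: $B(\m X,X)=0$.} It remains to show that $B(x_1,rx_2)=0$ for
$r\in\m_i$. Let $v,v'\in X_0$ and $D=D(v,x_1)$. By Step 3,
$$\tau(Dr)=B(v,x_1r)-B(x_1,vr)=0.$$
So $Dr\in\m_i$, and $D(rx_2)\in\m X$ is orthogonal to $v'$. On the other hand,
$$D(rx_2)=v(x_1(rx_2))-x_1(v(rx_2)),$$
where $v(rx_2)\in\m$ by (\ref{yy}) and Step 3. So (\ref{leib}) gives
$$0=B(v',D(rx_2))=B(x_1,rx_2)B(v',v).$$
Since $\bar X\neq0$, the claim follows.

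{\em Step 5.} Let $r\in\m_i$ and $y,y'\in X$. By Step 4, $\tau$ kills $(ry)y'$
and $y(ry')$. Their difference is $\pm D(y,y')r$, which lies in $R_i$. By
(\ref{peirce}), the $R_i$-component of their sum is $r(yy')\in\m_i$. Hence
$\tau$ kills both Peirce components of $(ry)y'$, that is, $(\m X)X\subset\m$. It
follows that
$$\m+\{y\in X_0\mid yX\subset\m\}$$
is an ideal contained in $\ker\eps$. So $\m=0$, and Lemma \ref{two} applies.
\qed

From now on, let $B(P,P)=0$ and $V=\F^n$, with $n=1$ or $3$. For $y\in M$ put
$\beta(y)=\pi(yx)$. Define
$$\Phi_0(a)=(\tau(a),\pi(a)),\qquad\Phi_0(y)=\langle\eps(y),\beta(y)\rangle,
\qquad\Phi(z)=\sum_{i\geq0}t^{(i)}\Phi_0(d^iz).$$

\begin{lemma}\label{embed}
For a suitable orthonormal basis of $V$, the map $\Phi:J\to C_n(\cO)$ is an
injective homomorphism.
\end{lemma}
\pf We have $\Phi(dz)=\Phi(z)'$, and $\sum t^{(i)}d^i$ is multiplicative. So it
suffices to check that the constant terms multiply according to (\ref{table}).
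The kernel is then an ideal contained in $\ker\eps$, hence zero.

For the product $ab$ this is Remark \ref{form}. For $y,z\in M$, we have $xx=0$,
$\tau(PP)=0$, and $\pi(PP)=0$ by (\ref{leib}). Since $\eps(dy)=\tau(yx)$, we get
$$\tau(yz)=\eps(dy)\eps(z)-\eps(y)\eps(dz),\qquad
\pi(yz)=\eps(z)\beta(y)-\eps(y)\beta(z),$$
as required. Also $\eps(ay)=\tau(a)\eps(y)$, $\beta(x)=0$ and
$\beta(ax)=\pi(da)$. It remains to compute $\beta(ay)$ for $y\in P$.

By Lemma \ref{basic}$(a)$, the derivation $E=-D(x,y)$ preserves $P$. Hence
$\tau(EA)=0$. So $E$ preserves $N$, and induces a skew operator $\rho(y)$ on
$V$. From $Ea=(ay)x+(ax)y$ we obtain
$$\beta(ay)=\tau(a)\beta(y)+\rho(y)\pi(a).$$
If $n=1$, then $\rho=0$ and we are done.

Let $n=3$, and write $\rho(y)v=v\times\gamma(y)$. Note that $\beta|_P$ and
$\rho$ do not depend on $x$. Take any unit vector of $V$, lift it to
$u\in\hat J$ as in Lemma \ref{dimV}, and denote the vector by $u$ as well. Let
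$r_i\in\m_i$ be the $R_i$-components of $y$. We have
$\beta(r_i)\perp u$, and $\beta$ maps the $X$-component of $y$ into $\F u$.
Writing $\beta=\beta(y)$ and $\gamma=\gamma(y)$, we get
$$\beta(r_1)+\beta(r_2)=\beta-(\beta\cdot u)u,\qquad
\beta(r_1)-\beta(r_2)=\beta(uy)=u\times\gamma.$$
Steps 1 and 2 in the proof of Lemma \ref{dimV} did not use the assumption on
$\bar X$. They show that both $\beta(r_i)$ are isotropic. Adding the squares of
the two equations gives
$$(\beta\cdot u)^2+(\gamma\cdot u)^2=(\beta\cdot\beta+\gamma\cdot\gamma)\,u\cdot u.$$
By homogeneity this holds for all $u\in V$. The left side is a quadratic form of
rank at most 2, so both sides vanish, and $\gamma=\pm\iota\beta$. The sign can
be taken independent of $y$, since $P$ is not a union of two proper subspaces.
Reversing the orientation of $V$ if necessary, we get $\gamma=\iota\beta$. \qed

\noindent{\bf Proof of Proposition \ref{small}.} We identify $J$ with
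$\Phi(J)$. Then $x=\langle1,0\rangle$, $ax=\langle a_0,\va'\rangle$ and
$yx=(y_0',\vy)$.

Let $n=3$. If $\beta(M)\neq0$, then $\beta(M)=V$, since $\beta(M)=\beta(P)$ is
stable under cross products with $V$. So $\Phi_0$ is onto, and $(c)$ holds by
Nakayama's lemma. If $\beta(M)=0$, then $\vy=0$ for all $y$. Considering $ax$,
we see that all $\va$ are constant. Considering $ab$, we see that all $a_0$ are
constant. Then $J$ is the superalgebra of a form.

Let $n=1$. Suppose that all $a_0$ are constant. Then so are all products
$\va\vb=(ab)_0-a_0b_0$. Some $\vb$ is invertible, so all $\va$ are constant, and
Lemma \ref{two} applies. We may therefore assume that some $a_0$ is not
constant. By (\ref{table}),
$$(ay)z+y(az)=2a_0(yz).$$
So the span $I$ of $MM$ is stable under multiplication by all $a_0$. For
$i=(i_0,\mathbf{i})$ and $j=(j_0,\mathbf{j})$ in $I$, put
$m(i,j)=i_0\mathbf{j}-j_0\mathbf{i}$. Then $(0,m(i,j))=i_0j-j_0i\in I$, and this
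element lies in $S$ if $i,j\in S_{\bar1}S_{\bar1}$.

The associative part of the double $C_1(\cO)$ is stable under inner derivations,
so its intersection with $J$ lies in $K$. Since $\Gamma\subset\F1$, the product
of two values of $m$ is constant when the arguments lie in $S_{\bar1}S_{\bar1}$.
By multilinearity it is always constant. The span of the values of $m$ is stable
under the derivative and under all $a_0$. If it contained an invertible element
$m$, then $m^2$ and all $a_0m^2$ would be constant, contrary to our assumption.
So $m$ vanishes identically.

In particular, $m(yx,zx)=0$, that is, $y_0'\vz=\vy z_0'$ for all $y,z\in M$. As
some $a_0$ is not constant, we can choose $z$ with $z_0'$ invertible. Then
$\vy=cy_0'$ for all $y$, with a fixed $c\in\cO$. Taking $y=dz$ shows that $c$ is
constant, and taking $y=ax$ gives $\va'=ca_0'$. Applied to $ab$, the last
relation yields
$$(1-c^2)(a_0'\vb+\va b_0')=0.$$
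Suppose that $c^2\neq1$, and choose $b$ with $\vb$ invertible. Taking $a=b$
gives $b_0'=0$, and then $a_0'=0$ for all $a$, a contradiction. So $c=\pm1$.
Changing the sign of the basis vector of $V$, we may take $c=1$. This is $(b)$.
\qed

\begin{proposition}\label{CK}
In case $(c)$, put $Z=S\cap\cO$. If $\F Z$ is finite-dimensional, then so is
$J$. If $\F Z$ is infinite-dimensional and $S$ is simple, then $S$ is a twisted
Cheng--Kac superalgebra.
\end{proposition}
\pf The associator of $a,b,c\in A$ is
$(a,b,c)=(0,(\va\cdot\vb)\vc-(\vb\cdot\vc)\va)$. So the product of two
associators lies in $\F Z$. Choose associators $v_1,v_2,v_3$ whose vector parts
form a basis of $\cO^3$. An element $a\in A$ is determined by the products
$(a,v_i,v_j)v_l$ and $(av_1,v_i,v_j)v_l$. The map $y\mapsto yx$ on $M$ has
kernel $\F x$. This proves the first claim.

For the second claim, let $a,b,c$ run over $S_{\bar0}$ and $y,z$ over
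$S_{\bar1}$, and take spans over $k$. Make $\cO\oplus\cO^3$ an associative
algebra by $\va*\vb=\va\cdot\vb+\iota\,\va\times\vb$, with commutator
$[\cdot,\cdot]$. We introduce the following objects:
\begin{itemize}
\item[-] the algebra $C$ generated by all $a_0$, which contains $Z$ and all
$\va\cdot\vb$;
\item[-] the span $T$ of all $\iota\det(\va,\vb,\vc)$, and the algebra
$\tilde C=C+CT$;
\item[-] the $\tilde C$-span $\tilde V$ of all $\va$ and $\iota\,\va\times\vb$.
\end{itemize}
Then $Q=\tilde C\oplus\tilde V$ is an associative algebra containing
$S_{\bar0}$. On $\cO\oplus\cO^3$, the derivation $E(y,z)=-D(y,z)$ is
$$E(y,z)q=2y_0z_0q'+{\textstyle\frac12}[q,z_0\vy+y_0\vz].$$
It preserves $Z$, $C$, $T$ and $Q$. From (\ref{table}) we get
\begin{align*}
2(ay)z&=2a_0(yz)+{\textstyle\frac12}[a,yz]+E(y,z)a,\\
E(ay,z)q&=a_0E(y,z)q+{\textstyle\frac12}[q,(ay)z-a_0(yz)].
\end{align*}
Let $\mathfrak{b}$ be an ideal of $\tilde C$ that is stable under all $E(y,z)$.
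These two formulas show that
$$(S_{\bar0}\cap\mathfrak{b}Q)+\{y\mid yS_{\bar1}\subset\mathfrak{b}Q,\
E(y,S_{\bar1})Q\subset\mathfrak{b}Q\}$$
is an ideal of $S$. Since $S$ is simple,
\begin{equation}
\mathfrak{b}\cap Z\neq0\ \Longrightarrow\ \mathfrak{b}=\tilde C.\label{simple}
\end{equation}

Let $\cL\subset\cO$ be the set of all $y_0$. It is a $C$-module containing 1.
Let $\cL^-$ be the span of all $y_0f'$ with $f\in Z$, and put
$\mathfrak{c}=\cL\cL^-$. Since $E(y,z)f=2y_0z_0f'$, the space $\mathfrak{c}$ is
an ideal of $C$ contained in $Z$, and is stable under all $E(y,z)$. It contains
an invertible element of $\cO$, because it is non-zero and $d$-stable.

For $f\in Z$, the element $(fa)y-f(ay)=\langle0,y_0f'\va\rangle$ lies in $S$.
Multiply it by $z$, or first by $b$ and then by $z$. We find that
$\mathfrak{c}\,\va$ and $\mathfrak{c}\,\iota\,\va\times\vb$ lie in $S_{\bar0}$.
Hence $\mathfrak{c}T\subset C$, so that $\mathfrak{c}^2\tilde C\subset
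\mathfrak{c}$ and $\mathfrak{c}^2Q\subset S_{\bar0}$. Now (\ref{simple}) for
$\mathfrak{b}=\mathfrak{c}^2\tilde C$ gives
$$S_{\bar0}=Q,\qquad\tilde C=Z=\cL\cL^-.$$
So $\cL$ is an invertible $Z$-module.

By (\ref{simple}) again, $T$ generates $Z$ as an ideal. By Cramer's rule,
$\tilde V$ is therefore projective of rank 3. The kernel of $S_{\bar1}\to\cL$
contains $\cL^-\tilde V$. It equals $\cL^-\tilde V$, since
$\langle0,\vy\rangle z=(0,z_0\vy)$. Thus $S$ is projective of rank $(4|4)$ over
$Z$. The surjection $\cO\otimes_ZS\to JCK(\cO)$ between projective modules of
equal rank is bijective. \qed

\section{Proof of Theorem \ref{main1}}\label{pf1}
Let $J'$ be the given superalgebra. Put $J=J'$ if $J'$ is unital, and
$J=\F1\oplus J'$ otherwise. Every non-zero closed ideal of $J=A\oplus M$
contains $J'$.

Jordan coalgebras are locally finite-dimensional \cite{ACM}. Dually, a linearly
compact Jordan algebra has a base of neighborhoods of zero consisting of ideals.
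Applied to $A$, this shows that $M\neq0$. Applied to the split null extension of
$A$ by $M$, it shows that $M$ has a base of open submodules. Choose a maximal
open submodule $P\neq M$. Then $N=\Ann(M/P)$ is open, so $A/N$ is split, and
$A+P$ contains no non-zero ideal of $J$.

Suppose that $N=0$. Then $A$ is discrete, so by continuity there is an open
submodule $P'\subset P$ with $P'M=0$. It is an ideal, hence zero, and $J$ is
finite-dimensional. This is a contradiction. By Proposition \ref{dich}, $J$
therefore has a continuous effective point.

By continuity and linear compactness, the subspaces $J_{(i)}$ are open. Their
intersection is zero, so they form a base of neighborhoods of zero. We apply
Sections \ref{points} and \ref{rest} with $S=J$, so that $\Gamma=K$.

{\em Case 1: $K\neq\F1$.} The subalgebra $K$ is closed. It is local with maximal
ideal $\m=K\cap\ker\tau$, since $\m\subset J_{(1)}$. By Lemma \ref{sep}, each
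non-zero $\g$-stable subspace of $K$ contains an invertible element. Applied to
$K\cap J'$, this gives $J'=J$. Applied to the ideal $I$ of Proposition
\ref{double}, it gives $I=K$. Invertible modules over a local ring are free, so
$J$ is a KKM double of $K$.

To identify $K$, we use the realization of \cite{B}. Let
$\mathfrak{d}\subset Der\,K$ be the image of $\g$ in characteristic zero, and
the restricted Lie superalgebra generated by this image in characteristic $p$.
Let $\mathfrak{d}_0$ be the stabilizer of $\m$. Denote by $U$ the enveloping
algebra, restricted in characteristic $p$. Consider the homomorphism
$$K\to Hom_{U(\mathfrak{d}_0)}(U(\mathfrak{d}),\F),\qquad
c\mapsto(Y\mapsto\tau(Yc)).$$
By the Poincar\'e--Birkhoff--Witt theorem, the target is the algebra of formal
series in variables dual to a basis of $\mathfrak{d}/\mathfrak{d}_0$, with
$p$-th powers set to zero in characteristic $p$. The homomorphism is continuous,
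and it is injective by Lemma \ref{sep}. It is onto modulo the closure of the
square of the maximal ideal, because $\mathfrak{d}/\mathfrak{d}_0$ embeds in the
continuous dual of $\m$. Hence it is an isomorphism.

The derivations $D(J_{(1)},J)$ preserve $\m$, and they span a subspace of finite
codimension in $\g$. So the number of odd variables is finite, and in
characteristic zero so is the number of even ones. In characteristic $p$ the
latter is countable, since $K$ has a countable base of neighborhoods of zero. As
$\dim K=\infty$, we get $K\simeq\cO(m,n)$ with $m\geq1$.

{\em Case 2: $K=\F1$.} We apply Proposition \ref{small}. In the superalgebra of
a form, $J_{(1)}$ is an ideal, hence zero. As $J_{(1)}$ is open, case $(a)$
cannot occur. In the other two cases $\Phi$ is continuous, so its image is
closed.

In case $(c)$, the closed $d$-stable subspace $J\cap\cO$ is infinite-dimensional
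by Proposition \ref{CK}. So it equals $\cO$, and $J=\cO J=JCK(\cO)$. This
superalgebra is simple, so $J'=J$.

In case $(b)$, the closed ideal $J\cap JS(\cO)$ has codimension 1, so it equals
$J'$. Its even part is infinite-dimensional, since the map $y\mapsto yx$ has
kernel $\F x$. Hence $J'$ contains all $(f,f)$, and all
$(f,f)x=\langle f,f'\rangle$. Thus $J'=JS(\cO)$. \qed

\section{Proof of Theorem \ref{main2} and a Corollary}\label{pf2}
We use the following known results, all valid in characteristic different
from 2.
\begin{itemize}
\item[(R1)] The universal multiplicative envelope of a finitely generated PI
Jordan algebra is a PI algebra \cite{Me}. It is also finitely generated, so its
irreducible modules are finite-dimensional over $\F$.
\item[(R2)] In a non-degenerate PI Jordan algebra, each non-zero ideal meets the
center \cite[Theorem 3.6]{FGM}. A simple unital PI Jordan algebra is
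finite-dimensional over its center, or is the algebra of a form \cite{Z1}.
\item[(R3)] A simple unital Jordan superalgebra whose even part is the algebra
of a non-degenerate symmetric bilinear form is finite-dimensional, or is the
superalgebra of a form \cite[Theorem 2]{SZ1}.
\item[(R4)] A finite-dimensional simple Jordan superalgebra over $\F$ with
semisimple even part and non-zero odd part is the superalgebra of a form, or
belongs to one of the series $gl(m,n)_+$, $osp(m,2r)_+$, $p(n)_+$, $q(n)_+$, or
has dimension below an absolute constant \cite{RZ}.
\end{itemize}

\begin{lemma}\label{PIsplit}
Let $\F$ be uncountable. A unital PI Jordan algebra $A$ of at most countable
dimension with a faithful irreducible module $W$ is split.
\end{lemma}
\pf Let $T$ be a non-zero operator in the algebra generated by the $L_a$ on $W$.
By irreducibility, $T'Tw=w$ for some $w\neq0$ and some $T'$ in this algebra. Let
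$A'$ be any finitely generated unital subalgebra containing the elements that
occur in $T$ and $T'$. Let $W'$ be an irreducible quotient of the $A'$-module
generated by $w$. Then $T$ is non-zero on $W'$, and $\dim W'<\infty$ by (R1).

For $a\in W'^\perp$, identity (\ref{J2}) gives
$L_{a(bc)}=L_{ab}L_c+L_{ac}L_b$ on $W'$. So $a\in\Ann W'$ as soon as
$ab\in W'^\perp$ for the generators $b$ of $A'$. Hence $\bar A'=A'/\Ann W'$ is
finite-dimensional. It is thus semisimple, with at most two summands. Since $W$
is faithful, every non-zero element of $A$ has non-zero image in some such
$\bar A'$. In particular, $A$ has no non-zero nil ideals, so it is
non-degenerate.

Let $z$ be central in $A$. By Lemma \ref{split}, $z$ acts as a scalar on each
$W'$ with $z\in A'$. So $[L_z,L_b]=0$ on $W$ for all $b$. By Schur's lemma for
modules of countable dimension, $z$ and $z^2$ act on $W$ as scalars $\alpha$ and
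$\beta$. They act by the same scalars on each $W'$. Therefore
$$z^2-2\alpha z+2\alpha^2-\beta=0$$
in each $\bar A'$, and hence in $A$. The center of $A$ has no nilpotent
elements, so it is $\F$ or $\F\oplus\F$. By (R2), the corresponding summands of
$A$ are simple, and $A$ is split. \qed

\begin{lemma}\label{sum}
The even part of a simple unital Jordan superalgebra $J$ is not of the form
$A_1\oplus A_2$, with $A_2\neq0$ and $A_1$ the algebra of a non-degenerate form
on an infinite-dimensional space over $\F$.
\end{lemma}
\pf Suppose that it is. Take the Peirce decomposition for the units $e_i$ of
$A_i$. Then $X$ is odd. By (\ref{peirce}), $e_1(XX)$ is an ideal of $A_1$. It is
non-zero, since otherwise $R_2+X$ would be a proper ideal of $J$. So it equals
$A_1$.

Choose mutually orthogonal pairs of isotropic vectors $p_i,q_i\in A_1$,
$1\leq i\leq6$, with $2p_iq_i=e_1$. For $s\in\F^\times$, the element
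$a_i(s)=sp_i+s^{-1}q_i+e_2$ has square 1. Consider the automorphisms
$U_{a_i(s)}U_{a_i(1)}$. On $A$ they have weights $0$ and $\pm2\epsilon_i$, and
the space of weight $2\epsilon_1$ is $\F p_1$. On $X$ they act as
$s\,\sigma(p_i)\sigma(q_i)+s^{-1}\sigma(q_i)\sigma(p_i)$. By the Clifford
relations, the weights of $X$ are all the vectors $\lambda\in\{\pm1\}^6$, and
$\sigma(p_1)$ is injective on $X_\lambda$ if $\lambda_1=-1$.

There exist $y\in X_\lambda$ and $z\in X_\mu$ with $yz=p_1$. Choose
$0\neq y'\in X_\nu$, where $\nu_1=-1$, $\nu_j=\lambda_j$ for $j=2,3,4$, and
$\nu_j=\mu_j$ for $j=5,6$. Then $y'z=0$, because $\nu+\mu$ is not a weight of
$A$. The weight $\lambda+\nu$ of $D=D(y,y')$ has at least three non-zero
coordinates, so $DA=0$. Thus $D$ commutes with all $L_a$, $a\in A$, and hence
with our automorphisms. As its weight is non-zero, $D=0$. But $Dz=y'p_1\neq0$, a
contradiction. \qed

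\begin{lemma}\label{fg}
Let $\F$ be uncountable, and let $f$ be a multilinear identity that fails in
some special Jordan algebra. There is a constant $c$ with the following
property. If $J=A\oplus M$ is finitely generated, simple and unital, $M\neq0$,
and $A$ satisfies $f$, then $J$ has a point or $\dim J\leq c$.
\end{lemma}
\pf The odd generators of $J$ generate $M$ as an $A$-module. So $M$ has an
irreducible quotient $W$. By Lemma \ref{PIsplit} and Proposition \ref{dich},
either $\dim W=1$, which gives a point, or $A$ is split with at most two
summands.

Assume the latter. If $\dim A=\infty$, then $J$ is the superalgebra of a form,
by Lemma \ref{sum} and (R3). If $\dim A<\infty$, then the finitely generated
module $M$ is finite-dimensional \cite{J}, and (R4) applies. In the four series
of (R4), the identity $f$ bounds the size of the matrices. Finally, in the
superalgebra of a form, any non-zero linear function on $M$ is a point. \qed

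\noindent{\bf Proof of Theorem \ref{main2}.} Let $k$ be the center of $S$. It is
a field, and all scalar extensions of $S$ over $k$ are simple. Let
$\F_0\supset k$ be an uncountable algebraically closed field, and put
$J^0=\F_0\otimes_kS$.

Let $\Sigma$ be a finite set of non-zero homogeneous elements of $J^0$, not all
even. Choose a finitely generated unital subalgebra containing $\Sigma$, in
which each element of $\Sigma$ generates the unit ideal. Let $J_\Sigma$ be a
simple quotient of this subalgebra. No element of $\Sigma$ vanishes in
$J_\Sigma$, so Lemma \ref{fg} applies to $J_\Sigma$, with $c$ independent of
$\Sigma$.

Take an ultrafilter on the set of all $\Sigma$ that contains every set
$\{\Sigma\mid\Sigma\supset\Sigma_0\}$. The ultraproduct $J^*$ of the $J_\Sigma$
is a Jordan superalgebra over the ultrapower $\F$ of $\F_0$, which is
algebraically closed. The natural unital homomorphism from $J=\F\otimes_kS$ to
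$J^*$ is injective, since $J$ is simple.

If $\dim J_\Sigma\leq c$ for almost all $\Sigma$, then $\dim_kS\leq c$.
Otherwise $J^*$ has a point $\eps$. If $\eps(J)=0$, then $J$ is the superalgebra
of a form by Remark \ref{form}. If $\eps(J)\neq0$, then $\eps$ restricts to an
effective point of $J$. In that case, if $\Gamma\not\subset\F1$, then $S$ is a
twisted KKM double by Proposition \ref{double}.

If $\Gamma\subset\F1$, we apply Proposition \ref{small}. Case $(b)$ is
impossible, as it would give an ideal of codimension 1 in $J$. In case $(c)$,
$S$ is finite-dimensional or is a twisted Cheng--Kac superalgebra, by
Proposition \ref{CK}. In case $(a)$, $S$ is four-dimensional or $J$ is the
superalgebra of a form. Finally, if $J$ is the superalgebra of a form, then so
is $S$, because the generic trace of the even part is defined over $k$. \qed

\begin{corollary}\label{conj}
Let $S$ be a simple unital Jordan superalgebra with $S_{\bar1}\neq0$, over any
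field of characteristic zero. Then $S$ is one of the following:
\begin{enumerate}
\item the superalgebra $H(R,*)$ of symmetric elements of a $*$-simple
associative superalgebra $R$ with superinvolution (this includes $R_+$ for a
simple $R$);
\item a superalgebra of finite dimension over its center;
\item the superalgebra of a non-degenerate form over its center;
\item a twisted KKM double;
\item a twisted Cheng--Kac superalgebra.
\end{enumerate}
\end{corollary}
\pf By the Main Theorem of \cite{SZ2}, either $S$ lies in the variety $Var$, or
$S$ is one of the following:
\begin{itemize}
\item[(I)] a superalgebra $H(R,*)$;
\item[(II)] over an extension field, the superalgebra of a form, $D_t$, or Kac's
ten-dimensional superalgebra;
\item[(III)] a KKM double, or a subalgebra of one defined by a
$\Z/2\Z$-grading;
\item[(IV)] a Cheng--Kac superalgebra over a supercommutative ring, or a
subalgebra of one defined by a $\Z/2\Z$-grading.
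\end{itemize}
Cases (I) and (II) are on our list. In the remaining cases we show that
$S_{\bar0}$ is PI, so that Theorem \ref{main2} applies.

The variety $Var$ does not contain the algebra of symmetric $3\times3$ matrices
\cite{SZ2}. So $S_{\bar0}$ is PI if $S\in Var$.

In case (III), let the double be $\Gamma\oplus\eta\Gamma$. The functions
$\tau(a+\eta b)=a$ and $\eps(a+\eta b)=b$ satisfy (\ref{point}). The
computations of Lemmas \ref{basic} and \ref{hall} apply to them, with values in
$\Lambda\otimes\Gamma$. They show that each value $\delta$ of $h$ maps the
double into $\Gamma$. Since $\delta(\eta c)\in\Gamma$ for $c\in\Gamma$, we get
$\delta(\Gamma)=0$. So the product of two values of $h$ is zero. This identity
fails in $gl(3)_+$.

In case (IV), by simplicity, we may factor out the odd part of the coefficient
ring. Then $S_{\bar0}$ consists of $2\times2$ matrices over a commutative ring,
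so it is PI. \qed

\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{theorem}{0}
\section*{Appendix A. What remains open}
The proof of Theorem \ref{main2} uses the unit to produce simple quotients of
finitely generated subalgebras. Without a unit, we have treated only the
linearly compact case.

\begin{question}\em
Does the Cantarini--Kac conjecture hold for non-unital simple Jordan
superalgebras, with twisted forms of $JS(Z)$ included?
\end{question}

Corollary \ref{conj} needs characteristic zero only through \cite{SZ2}.

\begin{question}\em
In characteristic $p>2$, is every simple unital Jordan superalgebra with non-PI
even part of the form $H(R,*)$?
\end{question}

\end{document}
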